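\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,url}

\newcommand{\GG}{{\mathcal G}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\oZ}{{\mathbb Z}}
\newcommand{\gd}{\text{\rm gd}}
\newcommand{\egd}{\text{\rm egd}}
\newcommand{\fedm}{\text{\rm ed}}
\newcommand{\tw}{\text{\rm tw}}
\newcommand{\Ker}{\text{\rm Ker}\,}
\newcommand{\Diag}{\text{\rm Diag}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The structure of graphs with bounded Gram dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A graph has Gram dimension at most $k$ if every positive semidefinite matrix agrees, on the diagonal and on the edges of the graph, with a positive semidefinite matrix of rank at most $k$. Laurent and Varvitsiotis characterized these graphs for $k\le 4$. We prove a structure theorem for all $k$. A graph with Gram dimension at most $k$ has tree-width at most $k^2+5k-2$, and it is contained in a clique sum of graphs of bounded size, glued along cliques with at most $k-1$ nodes. The first bound is optimal up to a constant factor and the second one is exactly optimal. The tree-width bound that follows from the excluded grid theorem has order $k^6$, up to logarithmic factors. Our quadratic bound also holds for the extreme Gram dimension, for the Euclidean realizable dimension and for Colin de Verdi\`ere's parameter $\nu$.
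\end{abstract}

\section{Introduction}

How small can the rank of a positive semidefinite (psd) completion of a partial matrix be made, if all we know is which entries are specified? This question arises when one looks for low rank solutions to sparse semidefinite programs, or for realizations of distance constraints in few dimensions. Laurent and Varvitsiotis \cite{LV12,LV14} turned it into a graph parameter.

We write $\SSS^V$ for the space of symmetric matrices indexed by a finite set $V$, and $\SSS^r$ when $V=[r]=\{1,\ldots,r\}$. The submatrix of $X$ with rows in $I$ and columns in $J$ is $X[I,J]$, and $X[I]=X[I,I]$. For a graph $G=(V,E)$, the notation $uv\in V\cup E$ means that $u=v$ or that $uv$ is an edge. The tree-width of $G$ is denoted by $\tw(G)$.

\begin{definition}\label{defgd}
The Gram dimension $\gd(G)$ of $G=(V,E)$ is the least $k\ge 1$ with the following property: for each psd matrix $X\in\SSS^V$ there is a psd matrix $X'\in \SSS^V$ of rank at most $k$ with $X'_{uv}=X_{uv}$ for all $uv\in V\cup E$.
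\end{definition}

Let $\GG_k$ be the class of graphs with $\gd(G)\le k$. It is closed under minors and clique sums, and it contains the graphs of tree-width at most $k-1$. The main theorem of \cite{LV12} determines $\GG_k$ for $k\le 4$. For $k\le 3$ it consists of the graphs with no $K_{k+1}$ minor, that is, of tree-width at most $k-1$. The class $\GG_4$ is obtained by excluding $K_5$ and $K_{2,2,2}$. Equivalently, its members are the subgraphs of clique sums of $K_4$ and two sporadic graphs, $V_8$ and $C_5\times C_2$.

In all these cases the graphs in $\GG_k$ are assembled from small pieces, glued along at most $k-1$ nodes. We show that this remains true for every $k$, and we find the order of magnitude of the largest tree-width in $\GG_k$.

\medskip
\noindent{\bf Main Theorem.} Let $k\ge 2$ and let $G$ be a graph with $\gd(G)\le k$.
\begin{itemize}
\item[(i)] $\tw(G)\le k^2+5k-2$.
\item[(ii)] $G$ is a subgraph of a graph built by clique sums, along cliques with at most $k-1$ nodes, from graphs with at most $f(k)$ nodes. Here $f(k)$ depends only on $k$.
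\end{itemize}
Both statements are optimal. There is a constant $c>0$ such that each class $\GG_k$ contains a graph of tree-width at least $ck^2$, and (ii) fails for every choice of $f(k)$ if $k-1$ is replaced by $k-2$.

\medskip
In particular, every graph satisfies
\begin{equation}\label{sandwich}
\sqrt{\tw(G)}-\tfrac52\ <\ \gd(G)\ \le\ \tw(G)+1.
\end{equation}
The upper bound is from \cite{LV12} and is attained by complete graphs. The lower bound is attained, up to a constant factor, by cubic expanders. So (\ref{sandwich}) says as much as tree-width can say about the Gram dimension. Conditions (i) and (ii) are necessary but not sufficient for membership in $\GG_k$, and we do not obtain the list of forbidden minors for any $k\ge 5$.

The proof of (i) gives more than is stated. For a graph of tree-width at least $k^2+5k-1$, it yields real edge weights for which every optimal solution of the semidefinite relaxation of max-cut has rank larger than $k$. For complete graphs the true threshold is about $k^2/2$ \cite{ELV14}. Thus no graph of given tree-width behaves much better than a complete graph.

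\medskip
To our knowledge, the only earlier way to bound the tree-width in $\GG_k$ for general $k$ goes through grid minors. Colin de Verdi\`ere \cite{CdV98} computed his parameter $\nu$ for triangular grids. Together with the inequality $\nu\le\gd$ from \cite{LV14}, this shows that the $g\times g$ grid has Gram dimension $\Theta(g)$. The excluded grid theorem of Chuzhoy and Tan \cite{CT21} then gives $\tw(G)=O(k^9\,{\rm polylog}\,k)$ on $\GG_k$, and a recent preprint of Hajiaghayi \cite{Haj26} lowers the exponent to $6$. This route cannot lead to (i), since there are graphs of tree-width $\Omega(g^2\log g)$ with no $g\times g$ grid minor \cite{RST94}.

Our proof of (i) avoids grids. Its combinatorial step is a variant of lemmas of Diestel, Jensen, Gorbunov and Thomassen \cite{DJGT99} and of Leaf and Seymour \cite{LS15}. Wei{\ss}auer \cite{W19} used the first of these to find, in every graph of tree-width at least $2k^2-2$, a minor with $k$ nodes that are pairwise highly connected. We use a similar configuration, and the new step is to convert it into a psd matrix of large corank. The greedy choice of orthogonal vectors in that step is inspired by the orthogonal representations of Lov\'asz, Saks and Schrijver \cite{LSS89}. For (ii) we rely on a theorem of Geelen and Joeris \cite{GJ16}, which reduces the problem to bounding the Gram dimension of their generalized wheels from below.

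\medskip
Section~\ref{secbasic} introduces the certificates that we use for lower bounds. In Section~\ref{secmain} we derive the Main Theorem from two existence results for certificates, which are proved in Sections~\ref{secpath} and~\ref{secwheel}. Section~\ref{seclinks} transfers the results to related graph parameters, and Section~\ref{secopen} lists what remains open.

\section{Certificates and their basic properties}\label{secbasic}

We use three known properties of the Gram dimension \cite{LV12}. It does not increase when taking minors, it is at most $\tw(G)+1$, and, by the rank bound for semidefinite programs (see \cite{Bar01}),
\begin{equation}\label{barvinok}
\binom{\gd(G)+1}{2}\le |V|+|E|.
\end{equation}

Let $\CC(G)$ be the cone of psd matrices $M\in\SSS^V$ with $M_{uv}=0$ whenever $uv\notin V\cup E$. If $M$ has corank $r$, a {\em kernel configuration} of $M$ is a family of vectors $p_v\in\oR^r$ ($v\in V$) such that
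$$\Ker M=\{(p_v^Ty)_{v\in V}\mid y\in\oR^r\}.$$
These vectors span $\oR^r$. The symmetric matrices $X$ with $MX=0$ are precisely the matrices $(p_u^TRp_v)_{u,v\in V}$ with $R\in\SSS^r$.

\begin{definition}\label{defcert}
Let $M\in\CC(G)$ have corank $r$ and kernel configuration $(p_v)$. We call $M$ a certificate of order $r$ for $G$ if $R=0$ is the only matrix in $\SSS^r$ with
$$p_u^TRp_v=0\quad\text{for all } uv\in V\cup E.$$
We call $M$ a strong certificate if the equations $p_v^TRp_v=0$ $(v\in V)$ already force $R=0$, that is, if the matrices $p_vp_v^T$ span $\SSS^r$.
\end{definition}

The first condition is a standard form of the strong Arnold property, and the next lemma is from \cite{LV14}. We recall its short proof.

\begin{lemma}\label{lemcert}
If a minor of $G$ has a certificate of order $r$, then $\gd(G)\ge r$.
\end{lemma}

\begin{proof}
We may assume that $G$ itself has a certificate $M$. The matrix $X=(p_u^Tp_v)$ has rank $r$ and $\la M,X\ra=0$. Let $X'$ be psd and equal to $X$ on $V\cup E$. Then $\la M,X'\ra=0$, so $MX'=0$ and $X'=(p_u^TRp_v)$ for some $R\in\SSS^r$. Applying Definition~\ref{defcert} to $R-I$ gives $X'=X$.
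\qed\end{proof}

We also need some elementary facts on Schur complements. Let $M\in\SSS^V$, $S\subseteq V$ and $W=V\setminus S$, and assume that $M[W]$ is positive definite. Put
$$\Sigma_S(M)=M[S]-M[S,W]\,M[W]^{-1}M[W,S].$$
Then
\begin{equation}\label{schurmin}
y^T\Sigma_S(M)y=\min\{x^TMx\mid x\in\oR^V,\ x|_S=y\}.
\end{equation}
Let $P$ be the $V\times S$ matrix whose rows in $S$ form the identity and whose rows in $W$ form $-M[W]^{-1}M[W,S]$. Differentiating the formula for $\Sigma_S$ shows that its derivative at $M$ is
\begin{equation}\label{schurder}
\Delta\mapsto P^T\Delta P.
\end{equation}
If $\Sigma_S(M)=0$, then $M$ is psd with corank $|S|$, and the rows of $P$ form a kernel configuration of $M$.

\section{Decomposing graphs with Gram dimension at most $k$}\label{secmain}

The Main Theorem rests on two constructions of certificates. The first one needs nothing but large tree-width.

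\begin{theorem}\label{theotw}
Let $r\ge 2$. If $\tw(G)\ge (r-1)(r+4)-1$, then some minor of $G$ has a strong certificate of order $r$.
\end{theorem}

The second one concerns the following graphs, introduced in \cite{GJ16}. Take a tree $T$ with $t\ge 1$ nodes, a set $Z$ of $\ell\ge 0$ further nodes called {\em hubs}, a permutation $\tau$ of $V(T)$ and a map $\psi:Z\to V(T)$. For $n\ge 3$, take disjoint copies $T_1,\ldots,T_n$ of $T$ and write $v_i$ for the copy of $v$ in $T_i$. Add the edges
\begin{itemize}
\item $v_iv_{i+1}$ and $v_n\tau(v)_1$, for $v\in V(T)$ and $i\in[n-1]$;
\item $z\psi(z)_i$, for $z\in Z$ and $i\in[n]$.
\end{itemize}
The resulting graph is called a {\em $(k;n)$-wheel}, where $k=2t+\ell$.

\begin{theorem}[Geelen and Joeris \cite{GJ16}]\label{theoGJ}
For all $k\ge 2$ and $n\ge 3$ there is an integer $m$ with the following property. Every graph with no $K_{k,n}$ minor and no $(k;n)$-wheel minor has a tree-decomposition whose bags have at most $m$ nodes and in which adjacent bags share at most $k-1$ nodes.
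\end{theorem}

\begin{theorem}\label{theowheel}
For each $k\ge 2$ there is an integer $n_0(k)\ge 3$ such that every $(k;n)$-wheel with $n\ge n_0(k)$ has a minor with a certificate of order $k+1$.
\end{theorem}

Assuming Theorems~\ref{theotw} and~\ref{theowheel}, we can prove our main result.

\medskip\noindent{\em Proof of the Main Theorem.}
Let $\gd(G)\le k$. By Lemma~\ref{lemcert}, no minor of $G$ has a certificate of order $k+1$. Theorem~\ref{theotw} with $r=k+1$ gives $\tw(G)<k(k+5)-1$, which is (i).

For (ii), let $n=\max\{n_0(k),k\}$. Contracting a matching with $k-1$ edges in $K_{k,n}$ produces a $K_{k+1}$ subgraph, and the zero matrix is a certificate of order $k+1$ for $K_{k+1}$. Hence $G$ has no $K_{k,n}$ minor. By Theorem~\ref{theowheel} it has no $(k;n)$-wheel minor either. Apply Theorem~\ref{theoGJ} and turn each bag into a clique. This gives (ii) with $f(k)=m$.

We turn to optimality. Since cubic expanders have linear tree-width (see \cite{GM09}), there is a constant $\gamma>0$ such that for all large even $n$ some cubic graph on $n$ nodes has tree-width at least $\gamma n$. By (\ref{barvinok}) its Gram dimension is less than $\sqrt{5n}$. Taking the largest even $n\le k^2/5$ gives, for large $k$, a graph in $\GG_k$ with tree-width at least $\gamma(k^2/5-2)$. The remaining values of $k$ are covered by $K_2$, after decreasing $c$.

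Finally, for $n\ge k-1$ the graph $K_{k-1,n}$ has tree-width $k-1$, so it belongs to $\GG_k$. It stays connected when at most $k-2$ nodes are deleted. Thus, if it is contained in a clique sum along cliques with at most $k-2$ nodes, then one of the pieces contains all its nodes. As $n$ is arbitrary, the size of the pieces cannot be bounded.
\qed

\section{Using a linked path}\label{secpath}

In this section we prove Theorem~\ref{theotw}. We first find a minor with a long path whose nodes are well linked through the rest of the graph. We then cut this path into $r$ intervals, each of which supports one kernel vector, and couple the intervals weakly through the rest of the graph. The kernel survives if the $r$ vectors are pairwise orthogonal with respect to the coupling. The links guarantee that this can be arranged in a nondegenerate way.

\begin{definition}\label{deflinked}
A graph $H$ is $(w,m)$-linked if its node set has a partition $U\cup C$ with $|U|=w$ such that:
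\begin{itemize}
\item[(a)] $H$ contains a path with node set $U$;
\item[(b)] for all disjoint $I,J\subseteq U$ with $|I|=|J|\le m$, there are $|I|$ node-disjoint paths from $I$ to $J$ whose inner nodes lie in $C$.
\end{itemize}
\end{definition}

The next lemma is a version, for paths, of results in \cite{DJGT99,LS15}. We include a proof because we need this precise form.

\begin{lemma}\label{lemlinked}
Let $w,m\ge 1$. If $\tw(G)\ge w+m-1$, then $G$ has a $(w,m)$-linked minor.
\end{lemma}

\begin{proof}
By the duality theorem of Seymour and Thomas \cite{ST93}, $G$ has a haven of order $w+m$. This is a map $\beta$ assigning to each set $Z\subseteq V$ with $|Z|<w+m$ the node set $\beta(Z)$ of a component of $G-Z$, in such a way that any two values of $\beta$ intersect or are joined by an edge. It follows that
\begin{equation}\label{haven}
\beta(Z')\cap Z=\emptyset\ \Longrightarrow\ \beta(Z')\subseteq\beta(Z).
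\end{equation}
For $D\subseteq V$, let $N(D)$ be the set of nodes outside $D$ that have a neighbor in $D$.

Call $Z$ {\em chained} if $|Z|\le w$ and there is a sequence of $|Z|$ disjoint connected sets, all disjoint from $\beta(Z)$, such that each contains exactly one node of $Z$ and consecutive sets are joined by an edge. The empty set is chained. Note that, given such a sequence and a nonempty selection of its sets, we can repeatedly merge an unselected set into an adjacent selected one. This gives a sequence with one set for each selected set.

Choose a chained set $U$ for which $C=\beta(U)$ is as small as possible. We have $N(C)\subseteq U$, and $\beta(N(C))=C$ by (\ref{haven}). After merging we may therefore assume that $U=N(C)$. Let $B_1,\ldots,B_{|U|}$ be the sequence belonging to $U$.

Suppose that $|U|<w$. Pick $v\in C$ adjacent to the node of $U$ in the last set of the sequence, or any $v\in C$ if $U=\emptyset$. By (\ref{haven}), $\beta(U\cup\{v\})\subseteq C\setminus\{v\}$. Appending $\{v\}$ to the sequence shows that $U\cup\{v\}$ is chained, contradicting the choice of $U$. Hence $|U|=w$.

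Next suppose that (b) fails in $G$ for some $I,J\subseteq U$. By Menger's theorem, a set $S\subseteq C\cup I\cup J$ with $|S|<|I|\le m$ meets all paths from $I$ to $J$ in $G[C\cup I\cup J]$. The set $D=\beta(U\cup S)$ is defined, connected and contained in $C\setminus S$. So it cannot have neighbors both in $I\setminus S$ and in $J\setminus S$; say it has none in $I\setminus S$. Then $N(D)\subseteq (U\setminus I)\cup S$, and thus $|N(D)|<w$.

Apply Menger's theorem again, to $U$ and $N(D)$ in the graph $G[(C\cup U)\setminus D]$. We get disjoint paths from $U$ to $N(D)$, each meeting $U$ only in its first node, and a set $Z$ that consists of one node from each of these paths and meets every path from $U$ to $N(D)$ in this graph. We have $|Z|\le |N(D)|<w$, and $D\subseteq\beta(Z)$ by (\ref{haven}). A path from $D$ to $U$ in $G$ stays in $C$ until it first reaches $U$, so it meets $Z$. Hence $\beta(Z)\cap U=\emptyset$, and therefore $\beta(Z)\subseteq C$. The inclusion is strict, since $N(\beta(Z))\subseteq Z$ has fewer than $w$ nodes while $|N(C)|=w$.

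For each of the disjoint paths, add its segment from $U$ to $Z$ to the set $B_i$ containing its first node. These segments avoid $\beta(Z)$, because $\beta(Z)$ is a component of $G-Z$ that misses $U$. Apart from their first nodes they lie in $C$, so the enlarged sets are still disjoint. Merging the other sets $B_i$ into the enlarged ones shows that $Z$ is chained (if $Z=\emptyset$ there is nothing to show). This contradicts the choice of $U$, so (b) holds.

Now contract each $B_i$ onto its node of $U$ and delete all other nodes outside $C$. The resulting minor is $(w,m)$-linked.
\qed\end{proof}

The links are transferred to linear algebra through the classical relation between disjoint paths and generic minors.

\begin{lemma}\label{lemgeneric}
Let $H=(V,E)$ be $(w,m)$-linked, with partition $V=U\cup C$. There is a matrix $A\in\SSS^V$, vanishing outside $V\cup E$ and with $A[C]$ positive definite, such that $Y=\Sigma_U(A)$ has the following property: $Y[I,J]$ is nonsingular for all disjoint nonempty $I,J\subseteq U$ with $|I|=|J|\le m$.
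\end{lemma}

\begin{proof}
We have $\det A[I\cup C,J\cup C]=\pm\det A[C]\cdot\det Y[I,J]$. The condition that $A[C]$ be positive definite defines a nonempty open subset of the space of symmetric matrices vanishing outside $V\cup E$. As there are finitely many pairs $(I,J)$, it suffices to show that each $\det A[I\cup C,J\cup C]$ is a nonzero polynomial on this space.

Take paths from $I$ to $J$ as in (b). Let $A$ have entries $1$ on the edges of these paths and at the diagonal positions of the nodes of $C$ that they miss, and entries $0$ elsewhere. Then $A[I\cup C,J\cup C]$ is block diagonal after reordering. A path $v_0,\ldots,v_l$ contributes the block with rows $v_0,\ldots,v_{l-1}$ and columns $v_1,\ldots,v_l$, which is triangular with unit diagonal. The remaining block is an identity matrix. So the determinant is $\pm1$.
\qed\end{proof}

From now on, fix $r\ge2$ and set
$$w=(r-1)(r+2),\qquad m=2(r-1).$$
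Let $H$, $A$ and $Y$ be as in Lemma~\ref{lemgeneric}. Cut the path on $U$ into intervals $U_1,\ldots,U_r$ with
$$|U_i|=2i\quad (i<r),\qquad |U_r|=2(r-1).$$
These sizes add up to $w$. Put $Y_{ji}=Y[U_j,U_i]$. For $i<j$ we have $|U_i|\le \min\{|U_j|,m\}$, so the map $Y_{ji}:\oR^{U_i}\to\oR^{U_j}$ is injective.

\begin{lemma}\label{lemgreedy}
There are vectors $a_i\in\oR^{U_i}$ $(i\in[r])$ with no zero entry such that, for each $j\in[r]$, the vectors $Y_{j1}a_1,\ldots,Y_{j,j-1}a_{j-1}$ are linearly independent and orthogonal to $a_j$.
\end{lemma}

\begin{proof}
Let $e_v$ denote the standard unit vector of the node $v$. We choose $a_1,a_2,\ldots$ in turn and maintain the following property.
\begin{itemize}
\item[$(*_i)$] For all $j>i$ and $v\in U_j$, the vectors $e_v,Y_{j1}a_1,\ldots,Y_{ji}a_i$ in $\oR^{U_j}$ are linearly independent.
\end{itemize}
Property $(*_0)$ is trivial. Suppose that $a_1,\ldots,a_{i-1}$ satisfy $(*_{i-1})$, and let $\mathcal L$ be the orthogonal complement of $Y_{i1}a_1,\ldots,Y_{i,i-1}a_{i-1}$ in $\oR^{U_i}$.

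For $v\in U_i$ we have $e_v\notin\mathcal L^\perp$ by $(*_{i-1})$. So the vectors of $\mathcal L$ that vanish at $v$ form a proper subspace of $\mathcal L$.

If $i<r$, then $\dim\mathcal L=2i-(i-1)=i+1$. For $j>i$ and $v\in U_j$, the span of $e_v,Y_{j1}a_1,\ldots,Y_{j,i-1}a_{i-1}$ has dimension $i$. Since $Y_{ji}$ is injective, the vectors of $\mathcal L$ that it maps into this span also form a proper subspace of $\mathcal L$.

Choose $a_i\in\mathcal L$ outside these finitely many proper subspaces. Then $a_i$ has no zero entry and $(*_i)$ holds.
\qed\end{proof}

\noindent{\em Proof of Theorem~\ref{theotw}.}
We have $w+m-1=(r-1)(r+4)-1$. By Lemma~\ref{lemlinked} it therefore suffices to construct a strong certificate of order $r$ for $H$.

Let $a^0\in\oR^U$ be the vector whose restrictions $a^0_i$ to the intervals $U_i$ are given by Lemma~\ref{lemgreedy}. Conjugating $A$ by a diagonal matrix with entries $\pm1$, and changing the signs in $a^0$ accordingly, we may assume that $a^0$ is positive. Choose a node $s_i$ in each $U_i$, and put $S=\{s_1,\ldots,s_r\}$ and $W=U\setminus S$. We identify $S$ with $[r]$. After scaling each $a_i^0$ we may assume that $a^0(s_i)=1$ for all $i$.

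\smallskip\noindent{\em A family of matrices.}
Let $F$ be the set of edges of the path on $U$ that have both ends in the same interval. For a positive vector $a\in\oR^U$ with $a(s_i)=1$ for all $i$, define $L(a)\in\SSS^U$ by
$$x^TL(a)x=\sum_{uv\in F}a(u)a(v)\Bigl(\frac{x(u)}{a(u)}-\frac{x(v)}{a(v)}\Bigr)^2.$$
Its off-diagonal entries are $-1$ on $F$ and $0$ elsewhere, so {\em only its diagonal depends on $a$}. Let $Q(a)$ be the $U\times[r]$ matrix whose $i$-th column is the restriction $a_i$ of $a$ to $U_i$, extended by zeros. The matrix $L(a)$ is psd and its kernel is spanned by the columns of $Q(a)$. The rows of $Q(a)$ in $S$ form the identity matrix, so $L(a)[W]$ is positive definite.

For $d\in\oR^S$ and $\epsilon>0$, consider
$$M(a,d,\epsilon)=L(a)+\epsilon\bigl(A+\Diag(d)\bigr)\in\SSS^V,$$
where $L(a)$ and $\Diag(d)$ are padded with zeros. This matrix vanishes outside $V\cup E$. Its block $\epsilon A[C]$ is positive definite, and its Schur complement onto $U$ is $L(a)+\epsilon(Y+\Diag(d))$. For $a$ near $a^0$ and small $\epsilon$, the matrix
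$$K(a,\epsilon)=L(a)[W]+\epsilon Y[W]$$
is positive definite. Hence so is $M(a,d,\epsilon)[V\setminus S]$.

We compute the Schur complement onto $S$ from (\ref{schurmin}). Write a vector $x\in\oR^U$ with $x|_S=y$ as $x=Q(a)y+x'$, where $x'$ is supported on $W$. Let $B(a)$ consist of the rows of $YQ(a)$ indexed by $W$. Since $L(a)Q(a)=0$, the quadratic form of $L(a)+\epsilon(Y+\Diag(d))$ at $x$ equals
$$\epsilon\, y^T\bigl(Q(a)^TYQ(a)+\Diag(d)\bigr)y+2\epsilon\, x'^TB(a)y+x'^TK(a,\epsilon)x'.$$
Minimizing over $x'$ gives $\Sigma_S(M(a,d,\epsilon))=\epsilon\,\Phi(a,d,\epsilon)$, where
$$\Phi(a,d,\epsilon)=Q(a)^TYQ(a)+\Diag(d)-\epsilon\, B(a)^TK(a,\epsilon)^{-1}B(a).$$
This formula defines a smooth map with values in $\SSS^r$ for all $a$ near $a^0$, all $d$, and all $\epsilon$ near $0$, including $\epsilon=0$.

\smallskip\noindent{\em A regular zero of $\Phi$.}
The off-diagonal entries of $\Phi(a,d,0)$ are the numbers $a_j^TY_{ji}a_i$ for $i<j$. They vanish at $a=a^0$ by Lemma~\ref{lemgreedy}. Choose $d^0$ so that the diagonal entries vanish as well. Then $\Phi(a^0,d^0,0)=0$.

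We claim that the derivative of $\Phi$ with respect to $(a,d)$ at this point maps onto $\SSS^r$. A variation $b$ of $a_j$ changes the entries $(i,j)$ with $i<j$ by $b^TY_{ji}a^0_i$. By Lemma~\ref{lemgreedy} these $j-1$ changes can be prescribed arbitrarily. Subtracting a multiple of $a_j^0$ from $b$ does not alter them, so we can also achieve the required condition $b(s_j)=0$. Such a variation does not affect the entries $(i,l)$ with $i<l<j$. We can therefore prescribe the entries above the diagonal column by column, for $j=2,\ldots,r$, and finally prescribe the diagonal by varying $d$. This proves the claim.

By the implicit function theorem, for each small $\epsilon>0$ there is a point $(a,d)$ near $(a^0,d^0)$ at which $\Phi(\cdot,\cdot,\epsilon)$ vanishes and has a surjective derivative. Fix such $\epsilon,a,d$ and put $M=M(a,d,\epsilon)$.

\smallskip\noindent{\em The matrix $M$ is a strong certificate.}
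As $\Sigma_S(M)=0$, the matrix $M$ lies in $\CC(H)$ and has corank $r$. The rows $p_v^T$ of the matrix $P$ in (\ref{schurder}) form a kernel configuration. A variation of $(a,d)$ changes $M$ only by a diagonal matrix $\Delta$. By (\ref{schurder}), it changes $\Sigma_S(M)=\epsilon\Phi$, to first order, by $\sum_v\Delta_{vv}\,p_vp_v^T$. Since the derivative of $\Phi$ is surjective, the matrices $p_vp_v^T$ span $\SSS^r$.
\qed

\section{Using generalized wheels}\label{secwheel}

In this section we prove Theorem~\ref{theowheel}. A long wheel need not have a $K_{k+1}$ minor; for instance, a cylindrical grid is planar. However, linear relations on triangles allow two vectors to pass each other along a ladder, and this will replace the missing crossings. Relations on triangles were used by Colin de Verdi\`ere \cite{CdV98} for triangular grids. The exchange below is the familiar way of swapping two variables by three additions.

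\medskip\noindent{\em Proof of Theorem~\ref{theowheel}.}
Consider a $(k;n)$-wheel defined by $(T,Z,\tau,\psi)$, where $k=2t+\ell$. Put $s=2t+1$ and $r=s+\ell=k+1$. Denote the standard basis vectors of $\oR^r$ by $e_i$ ($i\in\oZ_s$) and $h_z$ ($z\in Z$).

\smallskip\noindent{\em States and moves.}
A {\em state} is a map $\sigma:V(T)\to\oR^r$. A {\em move} either does nothing or acts on a single node $v$ in one of the following ways, where $\alpha,\beta\in\{\pm1\}$.
\begin{itemize}
\item[(M1)] Replace $\sigma(v)$ by $\alpha\sigma(v)+\beta\sigma(u)$, where $uv$ is an edge of $T$.
\item[(M2)] Replace $\sigma(v)$ by $\sigma(v)+\beta h_z$, where $v=\psi(z)$.
\item[(M3)] Replace $\sigma(v)$ by one of the vectors $e_i$.
\end{itemize}
A move of type (M1) or (M2) can be undone by a move of the same type. Three moves of type (M1) {\em exchange} the values at the two ends of an edge of $T$:
$$(x,y)\to(x+y,y)\to(x+y,x)\to(y,x).$$
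Since $T$ is connected, every permutation of the values is a product of exchanges.

We now describe a sequence of moves, divided into phases $j=1,\ldots,s$. Phase $j$ starts from a state that is a bijection from $V(T)$ onto $E_j=\{e_j,\ldots,e_{j+t-1}\}$, and it has three steps.
\begin{enumerate}
\item Use exchanges to run through all bijections from $V(T)$ onto $E_j$.
\item For each pair of distinct hubs $z,z'$, add $h_z$ to the value at $\psi(z)$ and bring the resulting vector to $\psi(z')$ by exchanges. Then undo these moves in reverse order.
\item Replace $e_j$ by $e_{j+t}$, using one move of type (M3).
\end{enumerate}
Let $\sigma_1$ be the initial state. After phase $s$ the state is again a bijection onto $E_1$, and by further exchanges we reach the state $v\mapsto\sigma_1(\tau(v))$. For fixed $k$ there are only finitely many tuples $(T,Z,\tau,\psi)$ up to isomorphism. So the total number of moves is less than some $n_0(k)\ge3$. For $n\ge n_0(k)$, append idle moves to get states $\sigma_1,\ldots,\sigma_n$, where the $i$-th move leads from $\sigma_i$ to $\sigma_{i+1}$ and $\sigma_n(v)=\sigma_1(\tau(v))$ for all $v$.

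\smallskip\noindent{\em The minor and the matrix.}
Label the nodes of the wheel by $p_{v_i}=\sigma_i(v)$ and $p_z=h_z$. Contract all edges $v_n\tau(v)_1$, and all edges $v_iv_{i+1}$ for which the $i$-th move does not act on $v$. Call the resulting minor $H$. The ends of a contracted edge have the same label, so $p$ is well defined on $H$. We regard a vector $x\in\oR^{V(H)}$ as a function on the nodes of the wheel. If the $i$-th move has type (M1) or (M2), associate with it the linear form
$$x(v_{i+1})-\alpha x(v_i)-\beta x(u_i)\qquad\text{or}\qquad x(v_{i+1})-x(v_i)-\beta x(z),$$
respectively. In the first case, $u_i$ and $u_{i+1}$ are identified in $H$. So in both cases the three nodes involved are pairwise adjacent or equal in $H$. Hence the matrix $M$ of the sum of the squares of all these linear forms belongs to $\CC(H)$.

\smallskip\noindent{\em The kernel.}
By construction, $(p_v^Ty)_v\in\Ker M$ for all $y\in\oR^r$. Conversely, let $x\in\Ker M$. The hubs, together with the $s$ nodes at which the moves of type (M3) insert their vectors, are labeled by a basis of $\oR^r$. After subtracting a suitable vector $(p_v^Ty)_v$, we may assume that $x$ vanishes at all these nodes. We show that $x=0$.

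The values of $x$ on $T_1,T_2,\ldots,T_n$ evolve by the same moves as the states, with $x(z)$ in place of $h_z$, except that each move of type (M3) inserts the value $0$. An exchange swaps two values of $x$ just as it swaps the two labels, and Step~2 has no net effect. Passing from $T_n$ to $T_1$ also preserves the value attached to each label. Now, at the start of phase $j$, each of the $t$ labels in $E_j$ was inserted in one of the $t$ preceding phases, counted cyclically. So $x$ vanishes on the copy of $T$ at which phase $j$ starts. This holds for every $j$, and the moves then force $x=0$ everywhere.

Thus $M$ has corank $r$ and $p$ is a kernel configuration of $M$.

\smallskip\noindent{\em The matrix $M$ is a certificate.}
Let $R\in\SSS^r$ satisfy $p_u^TRp_v=0$ whenever $u,v$ are equal or adjacent in $H$. Then the same holds whenever they are equal or adjacent in the wheel. We check that all entries of $R$ vanish.
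\begin{itemize}
\item The diagonal entries vanish, since every basis vector occurs as a label.
\item Two distinct elements $i,j$ of $\oZ_{2t+1}$ are at cyclic distance at most $t$. If the distance is less than $t$, then $e_i,e_j$ lie in a common set $E_l$, and in Step~1 they label the ends of an edge in some copy of $T$. If it equals $t$, they label the ends of the edge that corresponds to a move in Step~3. In both cases $e_i^TRe_j=0$.
\item In Step~1 each $e_i$ labels a copy of $\psi(z)$, for every hub $z$. So $e_i^TRh_z=0$.
\item For distinct hubs $z,z'$, Step~2 gives $(e_i+h_z)^TRh_{z'}=0$ for some $i$. So $h_z^TRh_{z'}=0$.
\end{itemize}
Therefore $R=0$, and $M$ is a certificate of order $r=k+1$.
\qed

\section{Links to other graph parameters}\label{seclinks}

Four parameters are closely related to the Gram dimension, and all of them are minor monotone.

\begin{itemize}
\item The Euclidean dimension $\fedm(G)$ is the least $k$ such that every configuration of points indexed by $V$ can be replaced by one in $\oR^k$ with the same edge lengths. Belk and Connelly \cite{Belk,BC} characterized the graphs with $\fedm(G)\le3$.
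\item Van der Holst's parameter $\nu^=(G)$ \cite{H03} is the largest corank of a matrix in $\CC(G)$ with the strong Arnold property. In our terms, it is the largest order of a certificate for $G$.
\item Colin de Verdi\`ere's parameter $\nu(G)$ \cite{CdV98} is the largest order of a certificate $M$ for $G$ with $M_{uv}\ne0$ for all edges $uv$.
\item The extreme Gram dimension $\egd(G)$ of E.-Nagy, Laurent and Varvitsiotis \cite{ELV14} is the least $k\ge1$ such that, for every $\omega\in\oR^E$, the program
\begin{equation}\label{sdp}
\max\ \sum_{uv\in E}\omega_{uv}X_{uv}\quad\text{subject to}\quad X_{vv}=1\ (v\in V),\quad X \text{ psd}
\end{equation}
has an optimal solution of rank at most $k$. Up to an affine change of the objective, (\ref{sdp}) is the semidefinite relaxation of max-cut with real weights.
\end{itemize}
They satisfy
\begin{equation}\label{chain}
\nu(G)\le\nu^=(G)\le\fedm(G)+1\le\gd(G),\qquad \egd(G)\le\gd(G).
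\end{equation}
The inequality $\nu^=\le\fedm+1$ is due to Oba and Tanigawa \cite{OT22}: their results on multigraphs are applied to $G$ with every edge doubled. The others are in \cite{LV14,ELV14}. (For $\fedm(G)+1\le \gd(G)$ we allow $\fedm(G)=0$, which happens when $G$ has no edges.)

\begin{lemma}\label{lemstrong}
If a minor of $G$ has a strong certificate of order $r$, then $\nu(G)\ge r$ and $\egd(G)\ge r$.
\end{lemma}

\begin{proof}
We may assume that $G$ itself has a strong certificate $M$. Then $M$ is also a certificate for the subgraph formed by its nonzero off-diagonal entries. This gives $\nu(G)\ge r$.

Next, delete the nodes $v$ with $p_v=0$. The remaining principal submatrix of $M$ is psd and has the remaining vectors as a kernel configuration, so it is still a strong certificate of order $r$. Replacing $M$ by $DMD$ with $D=\Diag(\|p_v\|)$, we may assume that all $p_v$ are unit vectors. Take $\omega_{uv}=-M_{uv}$. Then (\ref{sdp}) amounts to minimizing $\la M,X\ra$, and the minimum $0$ is attained at $(p_u^Tp_v)$. Every optimal $X$ satisfies $MX=0$, so $X=(p_u^TRp_v)$ with $p_v^T(R-I)p_v=0$ for all $v$. Hence $R=I$, and the only optimal solution has rank $r$.
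\qed\end{proof}

\begin{theorem}\label{theolinks}
Let $k\ge1$. If one of the numbers $\egd(G)$, $\nu(G)$, $\nu^=(G)$, $\fedm(G)+1$ is at most $k$, then
$$\tw(G)\le k^2+5k-2\qquad\text{and}\qquad \gd(G)\le k^2+5k-1.$$
If $k\ge2$ and $\nu^=(G)\le k$ or $\fedm(G)\le k-1$, then $G$ also satisfies part (ii) of the Main Theorem.
\end{theorem}

\begin{proof}
By (\ref{chain}), the first hypothesis gives $\egd(G)\le k$ or $\nu(G)\le k$. Apply Lemma~\ref{lemstrong} and Theorem~\ref{theotw} with $r=k+1$, and then use $\gd(G)\le\tw(G)+1$. Under the second hypothesis no minor of $G$ has a certificate of order $k+1$. This is all that was used in the proof of (ii).
\qed\end{proof}

By (\ref{chain}), the cubic expanders of Section~\ref{secmain} show that the tree-width bound has the right order of magnitude for each of the four parameters. For the extreme Gram dimension both bounds are asymptotically within a factor $2$ of the truth. Indeed, $\egd(K_n)$ is the largest $r$ with $\binom{r+1}{2}\le n$ \cite{ELV14}. So the complete graph on $(k^2+3k)/2$ nodes has extreme Gram dimension $k$, while its Gram dimension is $(k^2+3k)/2$ and its tree-width is one less.

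\section{Some open questions}\label{secopen}

The forbidden minors for $\GG_5$ remain unknown. In general, part (i) of the Main Theorem shows that every minimal forbidden minor for $\GG_k$ has tree-width at most $k^2+5k-1$, because deleting one of its nodes leaves a graph in $\GG_k$.

Our proof of part (ii) takes the function $f$ from Theorem~\ref{theoGJ} and gives no good bound on it. By the optimality of (i), $f(k)$ has order at least $k^2$. We do not know whether $f(k)=O(k^2)$ is possible, which would combine (i) and (ii) in a single decomposition.

We also do not know the best constant in (i). For the extreme Gram dimension there is a natural candidate: does $\tw(G)\ge n-1$ always imply $\egd(G)\ge\egd(K_n)$? In our argument the factor $2$ is lost in Lemma~\ref{lemgreedy}, where the $i$-th interval has $2i$ nodes instead of $i$.

\end{document}
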